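\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\G}{\mathbb G}
\newcommand{\UU}{\mathbb U}\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\ff}{\mathbf f}\newcommand{\KK}{\mathbf K}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\ord}{ord}
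\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nrd}{nrd}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\GSpin}{GSpin}

\begin{document}

\title[Kolyvagin classes and Stark units]{Kolyvagin classes, Stark units and $p$-adic iterated integrals in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the $p$-adic iterated integral attached to an elliptic curve $E/\Q$ and two weight one theta series of an imaginary quadratic field $K$, when $p$ is inert in $K$, $E$ is multiplicative at $p$, and the two Rankin root numbers are $+1$. The answer is a bilinear expression in the Kolyvagin classes of Bertolini and Darmon, divided by the logarithm of a Stark unit. Gatti and Rotger gave a formula of this kind, with a $p$-adic period in place of the unit, assuming that the central triple product $L$-value is non-zero. We make no non-vanishing assumption, so that our formula also covers rank two. The proof uses Borcherds products in place of diagonal classes.
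\end{abstract}
\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, $f$ its newform, and $p$ an odd prime of multiplicative reduction. Put $a=a_p(E)$. Let $K$ be an imaginary quadratic field in which $p$ is inert. Take finite order Hecke characters $\psi_g,\psi_h$ of $K$, unramified at $p$, whose product is trivial on $\A_\Q^\times$, and let $g,h$ be their theta series. With $\psi'$ the conjugate of $\psi$, the characters
\[
\psi_1=\psi_g\psi_h,\qquad \psi_2=\psi_g\psi_h',\qquad \psi_0=\psi_1\psi_2=\psi_g/\psi_g'
\]
factor through a ring class field $H$ of conductor prime to $p$, and
\[
L(f,g,h,s)=L(E/K,\psi_1,s)\,L(E/K,\psi_2,s).
\]
Let $L\subset\Qb\subset\C$ be generated by the values of $\psi_g,\psi_h$ and the roots $\alpha_g=-\beta_g$ of the Hecke polynomial of $g$ at $p$. Fix $\iota_p\colon\Qb\hookrightarrow\Qb_p$ and a Frobenius element $\Fr\in G_{\Q_p}$.

\begin{assumption}\label{ass}
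(i) The form $g$ is cuspidal, and is not a theta series of a real quadratic field in which $p$ splits.

(ii) The local root numbers of $L(E/K,\psi_1,s)$ and $L(E/K,\psi_2,s)$ agree at every place, and the common global root number is $+1$.
\end{assumption}

Part (i) is the classicality hypothesis under which the iterated integral is defined in \cite{DLR}. If the local root numbers differ somewhere, the integral vanishes identically by \cite{Pr}. The global sign $+1$ is the condition for the Kolyvagin classes to exist.

Let $\pi_f$ and $\pi_h$ be the $L$-spans of the $\GL_2(\A_f^p)$-translates of $f$ and $h$. Let $g^*$ be the dual form of $g$, and $\pi_g$ the smooth dual of the span of the translates of the stabilisation $g^*_\alpha$. The iterated integral of a triple of test vectors in $\pi_f\times\pi_g\times\pi_h$ is
\[
I_p(\breve f,\breve g,\breve h)=\breve g\bigl(e_{g^*_\alpha}(d^{-1}\breve f^{[p]}\cdot\breve h)\bigr).
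\]
Here $d=q\frac{d}{dq}$, the superscript $[p]$ is $p$-depletion, and $e_{g^*_\alpha}$ is the ordinary projector followed by projection to the $g^*_\alpha$-eigenspace. Stabilising $\breve h$ does not change this number. It is the value $I_p(f,g_\alpha,h_\alpha)$ of the triple product $p$-adic $L$-function at $(2,1,1)$ considered in \cite[\S2]{DLR} and \cite{GR}.

Let $\gamma$ generate the Galois group $\Gamma_p$ of the anticyclotomic $\Z_p$-extension of $K_p$. The Heegner points of conductor divisible by growing powers of $p$ give, for $i=1,2$, a $\psi_i$-isotypic Kolyvagin class $\KK_i$ over $H$, as in \cite{BD97}. We attach to it two local invariants, defined in \S\ref{sec:heegner}:
\begin{itemize}
\item a number $\Pi_i\in L$ recording the image of the Heegner points in the groups of connected components; it vanishes exactly when $L(E/K,\psi_i,1)$ does;
\item a local point $Q_i$ whose Kummer image is $(1+a\Fr)\operatorname{res}_p\KK_i$.
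\end{itemize}
Let $\log_E$ be the logarithm attached to a N\'eron differential $\omega_E$, and write the pullback of $\omega_E$ by Tate's uniformisation as $\varpi_E\,dt/t$. Put
\[
\ell(x)=\log_p x-\log_p\Fr(x)\qquad(x\in\Qb_p^\times,\ \log_pp=0).
\]
On $K_p^\times$ this factors through $\Gamma_p$, which gives a meaning to $\ell(\gamma)\ne0$. Finally let $u$ span the $\psi_0^{-1}$-eigenline of $\cO_H^\times\otimes L$. Then $u_{g_\alpha}=u/\Fr(u)$ is the Stark unit of \cite[\S1.2]{DLR}, and $\log_pu_{g_\alpha}=\ell(u)\neq0$.

\begin{thmA}
Under Assumption \ref{ass} there is a non-zero $\GL_2(\A_f^p)$-invariant trilinear form $c\colon\pi_f\otimes\pi_g\otimes\pi_h\to L$ such that, for all test vectors,
\[
I_p(\breve f,\breve g,\breve h)=c(\breve f,\breve g,\breve h)\cdot\frac{\varpi_E\,\ell(\gamma)}{\log_pu_{g_\alpha}}\cdot\bigl(\Pi_2\log_EQ_1+\Pi_1\log_EQ_2\bigr).
\]
\end{thmA}

\begin{corB}
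For test vectors on which $c$ does not vanish we have, modulo $L^\times$,
\[
\frac{\log_pu_{g_\alpha}}{\varpi_E\,\ell(\gamma)}\cdot I_p=
\begin{cases}
\Pi_1^{-1}\log_EQ_1+\Pi_2^{-1}\log_EQ_2&\text{if }L(f,g,h,1)\ne0,\\
\log_EQ_i&\text{if only the factor }L(E/K,\psi_i,1)\text{ vanishes},\\
0&\text{if both factors vanish.}
\end{cases}
\]
\end{corB}

\begin{remark}
The closest earlier result is Theorem A of Gatti and Rotger \cite{GR}. It concerns the first case of Corollary B. It also requires the conductor of $E$ to be square-free and prime to the levels of $g$ and $h$, and the Tate period to satisfy $p\nmid\ord_p(q_E)$. Its denominator is a period $\mathcal L_{g_\alpha}$, which Darmon and Rotger \cite{DR} conjecture to be $\log_pu_{g_\alpha}$ modulo $L^\times$. We obtain the Stark unit directly, without using that conjecture.

The shape of the formula also differs in two ways. We display the normalising factors $\varpi_E$ and $\ell(\gamma)$. We also keep the contributions of $\psi_1$ and $\psi_2$ apart, whereas they are identified in \cite[Lemma 5.5]{GR}. We do not expect them to agree in general, because inverting $\psi_i$ changes the sign of $\Pi_i^{-1}\log_EQ_i$.
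\end{remark}

\begin{remark}
In the second case of Corollary B the analytic rank is at least two. When it equals two, the elliptic Stark conjecture of \cite{DLR} predicts that $\log_p(u_{g_\alpha})I_p$ is a regulator of global points. The corollary makes this equivalent to a statement about $Q_i$ alone, of the kind conjectured for the mock plectic invariants of \cite{DF,FG}. We do not prove that statement, nor that $Q_i\neq0$.
\end{remark}

In \S\ref{sec:local} we study a determinant of logarithms in the local anticyclotomic tower. In \S\ref{sec:one} we express the ordinary projection of a weakly holomorphic form of weight one through CM values of Borcherds products. In \S\ref{sec:twist} we approximate $d^{-1}f^{[p]}$ by modular functions and evaluate the iterated integral for highly ramified twists of $\psi_h$. Theorem A follows in \S\ref{sec:final} by passing to the trivial twist.

The method of \cite{GR}, like that of \cite{GGMR}, locates a diagonal class by its singular part at $p$. This needs the Selmer group to vanish. For split $p$ there are results in positive rank \cite{DLR,CH}, which rest on Hida families with complex multiplication and have no direct analogue here.

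We borrow several ideas. Regularised products with binary theta series were shown to be logarithms of algebraic numbers by Duke--Li, Viazovska and Ehlen \cite{DL,Vi,Eh}; Theorem \ref{thm:one} is a $p$-adic counterpart, in the spirit of \cite{GKO}. Generating series of local $p$-adic heights come from \cite{PR}, and supersingular theta series are applied to dihedral forms in \cite{DHRV}. The seesaw is the one of Harris and Kudla \cite{HK}, adapted to tori. Prasanna \cite{Pra} tests integrality of theta lifts at CM points. Anticyclotomic families of theta series at inert primes occur in \cite{Ma}, and the local $\varepsilon$-isomorphism is applied to the same tower in \cite{BKNO}.

Throughout, Galois groups act on points and on numbers, never on their coefficients. Haar measures on compact groups have mass one.

\section{Logarithms in the local anticyclotomic tower}\label{sec:local}

\subsection{Norm-compatible systems}
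Let $\cO$ be the ring of integers of $K_p$, let $\delta\in\cO^\times$ have trace zero, and put $G_n=(\cO/p^n)^\times/(\Z/p^n)^\times$. The $m$-th layer $K_{p,m}$ of the anticyclotomic tower has as Galois group the $p$-part of $G_{m+1}$. A character $\nu$ of $\Gamma_p$ of order $p^m>1$, viewed on $K_p^\times$, has conductor $p^n$ with $n=m+1$. For the standard additive character $\mathbf e$ and the additive measure of $\cO$,
\begin{equation}\label{gauss}
\int_{\cO^\times}\nu(x)\,\mathbf e(\operatorname{Tr}x\bar y)\,dx=p^{-n}\nu(y)1_{p^{-n}\cO^\times}(y).
\end{equation}
Indeed, it suffices to take $y=p^{-n}$. After averaging over $\Z_p^\times$ and using that $\nu$ is primitive, only the $x$ of trace divisible by $p^n$ contribute, and for these $\nu(x)=\nu(\delta)=1$.

Put $\Lambda=\Z_p[[\Gamma_p]]$ and $\UU=\varprojlim\widehat K_{p,m}^\times$, where the hat is $p$-adic completion. The groups $H^i(K_p,\mu_p)$ have dimensions $0,3,1$, and $H^2(K_p,\Lambda(1))=\Z_p$. Hence $R\Gamma(K_p,\Lambda(1))$ is represented in degrees $1,2$ by
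\[
\Lambda v_1\oplus\Lambda v_2\oplus\Lambda v_3\longrightarrow\Lambda v,\qquad v_1,v_2\mapsto0,\quad v_3\mapsto(\gamma-1)v,
\]
where $v$ has invariant $1$. So $\UU$ is free on $v_1,v_2$. The map $x\mapsto x_0$ identifies $\UU/(\gamma-1)$ with the group of universal norms, which is $\widehat\Q_p^\times$.

For $\nu\neq1$ as above and $x,y\in\UU$, define, with sums over $\Gal(K_{p,m}/K_p)$,
\begin{gather*}
\Log_\nu x=\sum_\sigma\nu(\sigma)\log_p(\sigma x_m),\qquad
\Log'_\nu x=\sum_\sigma\nu(\sigma)\log_p(\Fr\sigma x_m)=\Log_{\nu^{-1}}(\Fr x),\\
\Delta_\nu(x,y)=p^{-n}\bigl(\Log_\nu x\,\Log'_\nu y-\Log'_\nu x\,\Log_\nu y\bigr).
\end{gather*}
An \emph{Iwasawa function} of $\nu$ is the integral of $\nu$ against a bounded measure with values in a finite extension of $\Q_p$.

\begin{proposition}\label{prop:eps}
There is $c_p\in\Q^\times$ such that, for all $x,y\in\UU$, the function $(\nu(\gamma)-1)\Delta_\nu(x,y)$ extends to an Iwasawa function whose value at $\nu=1$ is
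\[
c_p\,\ell(\gamma)\,(\ord_px_0\cdot\log_py_0-\ord_py_0\cdot\log_px_0).
\]
\end{proposition}

\begin{proof}
By bilinearity we may take $(x,y)=(v_1,v_2)$. Kato's local $\varepsilon$-conjecture holds for families of rank two \cite{Na,RJ}; see \cite[Theorem 4.7]{BKNO} for the statement for all odd $p$. Apply it to the induction of $\Lambda(1)$ to $G_{\Q_p}$, whose determinant is constant because the tower is dihedral. It provides a $\Lambda$-linear map
\[
{\det}^{-1}R\Gamma(K_p,\Lambda(1))\longrightarrow\Lambda\otimes K_p
\]
which specialises at every finite order character to the de Rham trivialisation. The latter is given by the Bloch--Kato exact sequence and the comparison isomorphism, multiplied by the local constant of the Weil--Deligne representation. In our case the Bloch--Kato logarithm is $\log_p$ and the comparison isomorphism is $(\mathrm{id},\Fr)$. By \eqref{gauss} the local constant is $p^{n}p^{-2n}$ if $\nu\ne1$, and it is $1$ if $\nu=1$.

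Let $\mathcal D$ be the image of $(v_1\wedge v_2\wedge v_3)\otimes v^{-1}$. Its specialisation under $\gamma\mapsto\nu(\gamma)^{-1}\neq1$ is $\pm(\nu(\gamma)^{-1}-1)\Delta_\nu(v_1,v_2)$, with a sign independent of $\nu$.

At $\nu=1$ the Bloch--Kato sequence involves $\log_p$, $\ord_p$, the invariant map, and the non-zero eigenvalues of $1-\varphi$, which are rational. So $\mathcal D(1)$ is a non-zero rational multiple of the determinant of $(\ord_p,\log_p,\ell)$ on the images of $v_1,v_2,v_3$ in $\widehat K_p^\times$. The Bockstein map of our complex is the reciprocity map up to sign. Hence $\ell$ takes the values $0,0,\pm\ell(\gamma)$ on these images, and the result follows.
\end{proof}

\subsection{Derivative classes}\label{sec:deriv}
Tate's uniformisation identifies $\UU$ with $\varprojlim\widehat{E(K_{p,m})}$, because the norm maps act on $q_E^{\Z_p}$ by $p$. The Frobenius of $E$ corresponds to $a\Fr$. Say that $x\in\UU$ has \emph{trace zero} if $x_0$ is trivial in $\widehat{E(K_p)}$, that is,
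\[
x_0=q_E^{\Pi(x)}\quad\text{for some }\Pi(x)\in\Z_p.
\]
The Kummer image of such an $x$ in the Iwasawa cohomology of $V_pE$ is uniquely divisible by $1-\gamma$, as $H^0(K_p,V_pE)=0$. Let $\KK(x)\in H^1(K_p,V_pE)$ be the bottom layer of the quotient. This is the limit of the Kolyvagin derivatives $\sum_i i\gamma^ix_m$, because $(1-\gamma)\sum_i i\gamma^i$ is the norm modulo $p^m$.

\begin{proposition}\label{prop:value}
If $x$ has trace zero, then $(1+a\Fr)\KK(x)$ is the Kummer image of a local point $Q(x)$. If $y$ also has trace zero, then $\Delta_\nu(x,\Fr y)$ extends to an Iwasawa function whose value at $\nu=1$ is
\[
-\tfrac12c_p\ord_p(q_E)\,\varpi_E^{-1}\ell(\gamma)\bigl(\Pi(y)\log_EQ(x)+\Pi(x)\log_EQ(y)\bigr).
\]
\end{proposition}

\begin{proof}
We write $\UU$ additively. Choose $\mathbf q\in\UU$ with $\mathbf q_0=q_E$; averaging, we may assume $\Fr\mathbf q=\mathbf q$. Write $x=\Pi(x)\mathbf q+(1-\gamma)x'$, and likewise for $y$. As $\Fr$ inverts $\gamma$,
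\[
(1+a\Fr)\KK(x)=\KK(x-\Fr x),\qquad x-\Fr x=(1-\gamma)(x'+\gamma^{-1}\Fr x').
\]
So $Q(x)$ is the image of $2x'_0$, and $\log_EQ(x)=2\varpi_E\log_{q_E}x'_0$, where $\log_{q_E}$ is the branch killing $q_E$. Moreover
\[
x\wedge\Fr y\equiv-(1-\gamma)\,\mathbf q\wedge\bigl(\Pi(y)x'+\Pi(x)\Fr y'\bigr)\pmod{(1-\gamma)^2},
\]
and $\gamma$ acts on $\Delta_\nu$ by $\nu(\gamma)^{-1}$. Now apply Proposition \ref{prop:eps}.
\end{proof}

Note that $\Pi$ and $Q$ are $\Gamma_p$-invariant, and that
\begin{equation}\label{frob}
\Pi(\Fr x)=\Pi(x),\qquad Q(\Fr x)=-Q(x).
\end{equation}

\section{Weight one forms and Borcherds products}\label{sec:one}

\subsection{Weakly holomorphic forms}
Put $\G=\SL_2(\A_f)$ and $\cK=\SL_2(\hat\Z)$. A superscript $p$ removes the component at $p$, and $w\in\SL_2(\Z_p)$ is the Weyl element. Let $M_k$ be the space of weakly holomorphic forms of weight $k$ and any congruence level, with algebraic coefficients. The slash action makes it a smooth $\G$-module. The words ``level $\Gamma_0(p^s)$'' refer only to the component at $p$. Linear constructions are tacitly extended to coefficients in $\Qb_p$.

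Let $\|\cdot\|$ be the supremum of the $p$-adic absolute values of the coefficients of a series. On series with $p$-integral exponents we have $U=U_p$ and $p$-depletion. Let $\widehat M_k$ be the union, over all tame levels, of the completions of the spaces of forms of level $\Gamma_0(p)$. By the theory of Serre and Katz, $\widehat M_k$ contains the forms of level $\Gamma_0(p^s)$ for all $s$, and $\G^p$ acts on it isometrically. A linear map from a $\cK^p$-module to $q$-series will be called \emph{modular} if it is a $\cK^p$-equivariant map to some $\widehat M_k$.

\begin{lemma}\label{lem:unit}
Let $\mathcal I\subset M_k$ be a $\G^p$-stable set of forms of level $\Gamma_0(p^s)$, not all zero. Then $1=\sum P_iI_i$ with $I_i\in\mathcal I$ and $P_i\in M_{-k}$ of level $\Gamma_0(p^s)$. Suppose that $s=1$, that the forms in $\mathcal I$ are holomorphic, and that one has non-zero constant term. Then the $P_i$ can be taken with poles only above the cusp $0$ of $X_0(p)$.
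\end{lemma}

\begin{proof}
In the inverse limit of the open modular curves over all tame levels, the zero locus of a non-zero form is compact. A point lying in all its $\G^p$-translates would give a set of zeros in the upper half plane stable under a dense subgroup of $\SL_2(\R)$. So finitely many translates have no common zero, and we apply the Nullstellensatz. For the last claim, $\G^p$ permutes the cusps above $\infty$ transitively, and the curves remain affine when these are added.
\end{proof}

\begin{lemma}\label{lem:dep}
Let $\mathcal I\subset M_1$ be a non-zero $\G^p$-stable space of forms of level prime to $p$. Let $\zeta$ be a linear map from a smooth $\cK^p$-module to Laurent series with $p$-integral exponents. If $\vartheta\otimes\varphi\mapsto(\vartheta\,\zeta(\varphi))^{[p]}$, for $\vartheta\in\mathcal I$, is modular of weight $2$, then $\zeta$ is modular of weight $1$.
\end{lemma}

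\begin{proof}
Take $\vartheta_1,\vartheta_2\in\mathcal I$ and put $m_i=(\vartheta_i\zeta(\varphi))^{[p]}$. Let $P$ be the product of the translates of $\vartheta_1$ by the matrices $\left(\begin{smallmatrix}1&b/p\\0&1\end{smallmatrix}\right)\in\SL_2(\Q_p)$, $0<b<p$. It has level $\Gamma_0(p^2)$, and $P\vartheta_1$ is a series in $q^p$. Depleting the identity $P\vartheta_2\cdot\vartheta_1\zeta=P\vartheta_1\cdot\vartheta_2\zeta$ gives
\begin{equation}\label{depl}
\vartheta_1(P\vartheta_2)^{[p]}\,\zeta(\varphi)=(P\vartheta_2)^{[p]}m_1+P\vartheta_1m_2-(P\vartheta_2m_1)^{[p]}\in\widehat M_{p+2}.
\end{equation}
By Lemma \ref{lem:unit}, $\dim\mathcal I\geq2$, since a holomorphic eigenvector of the perfect group $\G^p$, or indeed any eigenvector, would have level one and odd weight. If $\vartheta_2/\vartheta_1$ is not constant then $(P\vartheta_2)^{[p]}\ne0$. Otherwise $\vartheta_2/\vartheta_1$ would be fixed by $\SL_2(\Z_p)$ and the above matrices, hence by $\SL_2(\Q_p)$, and would be constant.

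So Lemma \ref{lem:unit} applies to the forms $\vartheta_1(P\vartheta_2)^{[p]}$, and gives $\zeta(\varphi)\in\widehat M_1$. Equivariance follows by applying \eqref{depl} to $\kappa\zeta(\varphi)-\zeta(\kappa\varphi)$, for which $m_1=m_2=0$.
\end{proof}

We use Serre duality in the form of \cite[\S3]{Bo2}. Let $S$ be a smooth $\cK$-module. Let $\zeta$ be a linear map from $S$ to formal Laurent series in fractional powers of $q$, commuting in weight $2-k$ with $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. With $\CT$ the constant term, put
\begin{equation}\label{res}
\{\phi,\varphi\}_\zeta=\int_{\cK}\CT\bigl(\kappa\phi\cdot\zeta(\kappa\varphi)\bigr)\,d\kappa\qquad(\phi\in M_k,\ \varphi\in S).
\end{equation}
Every $\cK$-invariant pairing on $M_k\times S$ has this form. The pairing is zero if and only if $\zeta$ is an equivariant map to $M_{2-k}$.

\subsection{Theta lifts and algebraic numbers}
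For a rational quadratic space $(V,Q)$, let $\cS(V)$ and $\cS(V^p)$ be the $\Qb$-valued Schwartz functions on $V\otimes\A_f$ and $V\otimes\A_f^p$. In signature $(2,0)$, $(0,2)$ or $(2,2)$ put
\[
\theta(\varphi)=(\im\tau)^{\dim V_-/2}\sum_{\xi\in V}\varphi(\xi)\,e^{2\pi i(Q(\xi_+)\tau+Q(\xi_-)\bar\tau)}.
\]
Here $V_\R=V_+\oplus V_-$ is a decomposition into definite parts. In signature $(2,2)$ it depends on a point $z$, and we write $\theta(z,\varphi)$. The Weil representation is normalised to make $\theta$ equivariant under $\G$.

For a function of weight zero, $\int$ denotes the regularised integral of its $\cK$-average over the standard fundamental domain, for the hyperbolic measure. It is $\G$-invariant on functions whose constant terms at all cusps decay exponentially.

\begin{theorem}[{\cite[Theorem 13.3]{Bo1}, \cite[Theorem A]{HM}}]\label{thm:bor}
Let $V$ have signature $(2,2)$, let $F\in M_0$, and let $\varphi\in\cS(V)$ be such that all its $\G$-translates vanish at $0$. Write $\int_\cK\kappa F\otimes\kappa\varphi\,d\kappa=\sum c_mq^m$, with $c_m\in\cS(V)$. There is a formal product $\Psi$, with exponents in $\Qb$, of rational functions on the canonical model over $\Q$ of the Shimura variety of $\GSpin(V)$, such that
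\[
\int F\,\theta(z,b\varphi)=-2\log|\Psi([z,b])|
\]
away from the singularities. On the identity component its divisor is $\sum_{Q(\xi)>0}c_{-Q(\xi)}(\xi)\,\xi^\perp$.
\end{theorem}

The references treat integral inputs. These span the space of all inputs, by McGraw's theorem. We normalise embeddings of $K$ and the Artin map so that an idele $t$ acts on CM points by $[z,b]\mapsto[z,tb]$.

Let $W=Kj$ be a line with $Q(yj)=-j^2\,\mathrm N(y)$, where $j^2$ is a positive rational $p$-adic unit. Let $T$ be the norm one torus of $K$ and $\chi=\psi_g|_T$, so that $\chi(t/\bar t)=\psi_0(t)$. Since $g$ is cuspidal, we may fix $t_0\in T(\A_f^p)$ with $\chi(t_0)\ne1$. Let $\cS_\chi\subset\cS(W^p)$ be the span of the functions
\[
(1-t_0)\sum_t\chi(t)\,t\varphi^*\qquad(\varphi^*\in\cS(W^p)),
\]
where $t$ runs over representatives for $T(\Q)\backslash T(\A^p_f)$ modulo a compact open subgroup of $\ker\chi$ fixing $\varphi^*$. This space is $\G^p$-stable and its elements vanish at $0$. If $\varphi\in\cS_\chi$ and $\varphi_p$ is a $T(\Q_p)$-invariant function at $p$, then $\theta(t\varphi\otimes\varphi_p)=\chi(t)^{-1}\theta(\varphi\otimes\varphi_p)$. Every $\chi$-isotypic theta series of $W$ is a sum of series of this form.

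Let $\cE$ be the $\psi_0^{-1}$-eigenspace of $(K^{\mathrm{ab}})^\times\otimes\Qb$, and extend $\log|\cdot|$ and $\ell$ linearly to it.

\begin{lemma}
If $A\in\cE$ and $\log|A|=0$, then $\ell(A)=0$. Moreover $\ell(u)\ne0$.
\end{lemma}

\begin{proof}
By Baker's theorem $A\bar A=1$. If $\psi_0^2\neq1$, then $A$ and $\bar A$ lie in different eigenspaces, so $A=1$. For the same reason $\Fr u\ne u$.

If $\psi_0^2=1$, then $\psi_0$ cuts out a biquadratic field. By Assumption \ref{ass}(i), $p$ is inert in its real quadratic subfield, so again $\Fr u\neq u$. Also $p$ splits in the imaginary quadratic subfield other than $K$. As $A$ comes from that subfield, $\ell(A)=0$.

In both cases $\ell(u)\ne0$ by the Baker--Brumer theorem.
\end{proof}

There is therefore a $\Qb$-linear map $\rho\colon\log|\cE|\to\Qb_p$ with $\rho(\log|A|)=\ell(A)$. The next statement is a version of the results of \cite{DL,Vi,Eh}.

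\begin{proposition}\label{prop:alg}
For $\phi\in M_1$ and $\varphi,\varphi_p$ as above, $\int\phi\,\theta(\varphi\otimes\varphi_p)$ lies in $\log|\cE|$. If $\phi$ is a cusp form, it lies in $\Qb\cdot\log|u|$.
\end{proposition}

\begin{proof}
Let $V=(-W)\oplus W$ and let $z$ be the point defined by $W$. By Lemma \ref{lem:unit} we may assume $\phi=F\theta(\varphi_+)$, with $F\in M_0$ and $\varphi_+\in\cS(-W)$. The elements of $\cS_\chi$ vanish at $0$, so the divisor of the associated $\Psi$ avoids $z$ and its conjugates. The integral is thus $\log|A|$ with $A=\Psi(z)^{-2}$. Shimura reciprocity gives $\log|A^\sigma|=\psi_0(\sigma)^{-1}\log|A|$, so we may replace $A$ by its projection to $\cE$.

The second claim is Stark's formula $\langle g,g\rangle\in\Qb\cdot\log|u|$, which follows from the Rankin--Selberg method and Kronecker's limit formula \cite{St}.
\end{proof}

We obtain a $\G$-invariant pairing
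\[
\lambda(\phi,\varphi\otimes\varphi_p)=\rho\Bigl(\int\phi\,\theta(\varphi\otimes\varphi_p)\Bigr).
\]

\subsection{The ordinary projection}\label{sec:ord}
Rescaling $\tau$ by a positive rational $p$-adic unit, we assume in this subsection that $j^2=1$. Then $V=K\oplus W$ is $\End_\Q(K)$ with the determinant form. Reduce an elliptic curve with complex multiplication by $\cO_K$ modulo $p$, and let $B'=K\oplus W'$ be the endomorphism algebra of the reduction. Write $W'=Kj'$ with $\ord_p\nrd(j')=1$. The action on Tate modules identifies $B'$ with $V$, and $W'$ with $W$, over $\A_f^p$.

For $\varphi\in\cS_\chi$ and a $T(\Q_p)$-invariant function $\varphi'_p$ on $W'_p$, put $\varphi'=\varphi\otimes\varphi_p'$ and
\[
\theta'(\varphi')=\sum_{y\in K^\times}\varphi'(yj')\,\ell(y)\,q^{\nrd(yj')},\qquad\mu(\phi,\varphi')=\{\phi,\varphi'\}_{\theta'}.
\]
As $\ell$ kills $\Q^\times$, the map $\theta'$ commutes with the upper triangular subgroup of $\SL_2(\Q)$. So the integrand of \eqref{res}, as a function on $\G$, transforms by the modulus character under the closure of that subgroup, which is cocompact. Hence $\mu$ is $\G$-invariant. It vanishes on holomorphic $\phi$.

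Translating by $t\in T(\Q)$ changes $\theta'$ by $\ell(t)$ times a classical theta series. Therefore, for $t\in T(\A_f^p)$,
\begin{equation}\label{equi}
\varphi'\mapsto\theta'(t\varphi')-\chi(t)^{-1}\theta'(\varphi')\quad\text{is an equivariant map to }M_1.
\end{equation}
In particular $\mu$, like $\lambda$, transforms by $\chi^{-1}$.

Let $e=\lim U^{n!}$. Since $U$ removes poles at $\infty$, it maps weight one forms of a fixed tame level to a finite-dimensional space of ordinary forms. Let $e_\chi$ be $e$ followed by the projection to the generalised eigenspace, for the spherical Hecke algebra of $\G^p$, with the eigenvalues of $g$.

An eigenform in this space has the same adjoint representation as $g$, and an unramified quotient at $p$. It is thus a stabilisation of a twist of $g$ by a Dirichlet character of conductor prime to $p$. The generalised eigenspace of a $p$-regular weight one cusp form is classical, unless the form comes from a real quadratic field in which $p$ splits (\cite{BeDi}, \cite[Proposition 1.1]{DLR}). So the image of $e_\chi$ consists of classical cusp forms of level $\Gamma_0(p)$.

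Put $\varphi_n=p^{2n}1_{p^n\cO j}$ and $\varphi'_n=p^{2n}1_{p^n\cO j'}$.

\begin{theorem}\label{thm:one}
There is $c_0\in\{\pm2\}$ such that, for $\varphi\in\cS_\chi$ and $\phi\in M_1$ of level $\Gamma_0(p^{2n+1})$,
\[
\lambda(\phi,\varphi\otimes\varphi_n)+pc_0\,\mu(\phi,\varphi\otimes\varphi_n')=\lambda(e_\chi\phi,\varphi\otimes\varphi_0).
\]
\end{theorem}

\begin{proof}
By Serre duality, write $\lambda(\phi,\varphi\otimes\varphi_0)=\{\phi,\varphi\}_{\tilde\theta}$, where $\SL_2(\Z_p)$ acts trivially on $\cS_\chi$.

\smallskip\noindent\emph{Step 1: for one choice of $c_0$, the map $\zeta(\varphi)=\tilde\theta(\varphi)-c_0\theta'(\varphi\otimes\varphi'_0)$ is modular.}

Define $\cS_1\subset\cS(K^p)$ like $\cS_\chi$, with the trivial character and without the factor $1-t_0$. The Eisenstein series $\vartheta=\theta(\varphi_+\otimes1_\cO)$, for $\varphi_+\in\cS_1$, are unchanged when $\varphi_+$ is translated by $T$. They form a non-zero $\G^p$-stable space.

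Let $\Phi=\varphi_+\otimes\varphi$ run through a finite-dimensional $\cK^p$-stable subspace of $\cS_1\otimes\cS_\chi$, and complete it by $1_{M_2(\Z_p)}$ at $p$. Let $Y$ be a connected compact modular curve, of neat level prime to $p$, whose level subgroup fixes these functions on both sides. Let $z$ be the fixed point of $K^\times$ and put $D=[z,1]-[z,t_0]$, a divisor on $Y$.

By \cite{CG} there is a locally analytic function $\cG_D$ on $Y\smallsetminus D$ with $\cG_D(\operatorname{div}R)=\log_pR(D)$ for all rational functions $R$ prime to $D$. Near a point $P$ with local parameter $\mathsf t$, it is $\ord_P(D)\log_p\mathsf t$ plus an analytic function. Put $\cG=(1-\Fr)\circ\cG_D$ and
\[
G(\Phi)=\sum_{m>0}\cG\bigl(Z(m,\Phi)D\bigr)q^m,
\]
where $Z(m,\Phi)$ is the correspondence $\sum_{\det\xi=m}\Phi(\xi)\xi^\perp$. The divisor $Z(m,\Phi)D$ is disjoint from $D$, since $\varphi(0)=0$.

Let $F\in M_0$, with product $\Psi$. The boundary of $Y\times Y$ consists of fibres and $\deg D=0$, so $\Psi(\cdot,D)$ has divisor $\sum_{m>0}Z(m,c_{-m})D$. The number $\Psi(D\times D)$ depends only on this divisor, and lies in $\cE$ by Shimura reciprocity. A pair $(b',b)\in T\times T$ acts on $W$ by $b'b$. Setting $\epsilon=(1-\chi(t_0)^{-1})^2\ne0$, we find
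\[
\epsilon\,\lambda(F\vartheta,\varphi\otimes\varphi_0)=-2\ell(\Psi(D\times D))=-2\{F,\Phi\}_G.
\]
By Serre duality, $\Phi\mapsto\epsilon\,\vartheta\,\tilde\theta(\varphi)+2G(\Phi)$ is an equivariant map to $M_2$.

We now compute $G^{[p]}$. The supersingular locus of $Y$ is uniformised by pairs consisting of a point of the Lubin--Tate disc and an element of $\G^p$, modulo the norm one group of $B'$ and the level subgroup. Here $[z,b]$ corresponds to $(\mathsf z,b)$, with $\mathsf z$ the canonical lift. Let the $b_i$ represent the supersingular points. If $m$ is a $p$-adic unit, then
\begin{equation}\label{ss}
\cG\bigl(Z(m,\Phi)[z,b]\bigr)=\sum_i\ \sum_{\xi\in B',\ \nrd\xi=m}\Phi(b_i^{-1}\xi b)\,\cG(\xi\mathsf z,b_i).
\end{equation}
Let $\cO'=\cO\oplus\cO j'$. The stabiliser of $\mathsf z$ in $\cO'^\times$ is $\cO^\times$ \cite{Gr}. The period map of the disc to $\mathbb P^1$ is \'etale and equivariant \cite{GH}. So there is a local parameter at $\mathsf z$ whose value at $(x+yj')\mathsf z$, for small $y$, is a fixed multiple of $y/\bar x$ or of its conjugate.

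It follows that a point $[z,b']$ of $D$ contributes to $\xi\mapsto\cG(\xi\mathsf z,b')$ the singularity $\pm\ell(y)$ times its multiplicity, with a universal sign. After removing these singularities we are left with continuous functions on $\cO'^\times/\Z_p^\times$. They are uniform limits of locally constant functions, whose theta series have weight $2$ and level $\Gamma_0(p^s)$. Their contribution to \eqref{ss} is therefore modular. By \eqref{equi}, the singular terms contribute $\pm\epsilon\,(\vartheta\,\theta'(\varphi\otimes\varphi'_0))^{[p]}$ plus a modular map. Thus $(\vartheta\zeta(\varphi))^{[p]}$ is modular for $c_0=\mp2$, and Lemma \ref{lem:dep} applies.

\smallskip\noindent\emph{Step 2: continuity.}
Let $\Xi_n(\phi,\varphi)$ be the left side of the theorem. Fix $\varphi$ and a tame level. We claim that for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{cont}
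|\Xi_0(\phi,\varphi)|\le\max\bigl(C_\varepsilon\|\phi\|,\ \varepsilon\|w\phi\|\bigr)\qquad\text{for }\phi\text{ of level }\Gamma_0(p).
\end{equation}
The function $\varphi_0'$ is fixed by $\Gamma_0(p)$, and $w\varphi'_0=-p^{-1}1_{p^{-1}\cO j'}$. The Bruhat decomposition of $\SL_2(\Z_p)$ gives
\[
(p+1)\,\Xi_0(\phi,\varphi)=\int_{\cK^p}\Bigl(\CT\bigl(\kappa\phi\cdot\zeta_\infty(\kappa\varphi)\bigr)+p\CT\bigl(\kappa w\phi\cdot\zeta_0(\kappa\varphi)\bigr)\Bigr)d\kappa,
\]
where
\[
\zeta_\infty(\varphi)=\zeta(\varphi)+(p+1)c_0\theta'(\varphi\otimes\varphi'_0),\qquad
\zeta_0(\varphi)=\zeta(\varphi)-c_0\theta'(\varphi\otimes1_{p^{-1}\cO^\times j'}).
\]
The series $\zeta_\infty$ has bounded coefficients, so the first term is $O(\|\phi\|)$.

On $p^{-1}\cO^\times$ the function $\ell$ is continuous and $\Z_p^\times$-invariant. With Step 1, this shows that $\zeta_0(\varphi)(p\tau)\in\widehat M_1$. Hence $\zeta_0$ is a uniform limit of maps $\zeta_0^*$ to classical weakly holomorphic forms fixed by $w\Gamma_0(p)w^{-1}$. Averaging over a fixed finite quotient of $\cK^p$, we may take them equivariant. If $\zeta_0$ is replaced by $\zeta_0^*$, the residue theorem turns the second term into $-\int\CT(\kappa\phi\cdot w^{-1}\zeta_0^*(\kappa\varphi))\,d\kappa$, which is $O(\|\phi\|)$. This proves \eqref{cont}.

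\smallskip\noindent\emph{Step 3: the operator $U$.}
Invariance under $\diag(p^n,p^{-n})\in\SL_2(\Q)$ gives
\begin{equation}\label{Un}
\Xi_n(\phi,\varphi)=\Xi_0\bigl(U^{2n}\phi,\varphi(p^n\,\cdot)\bigr).
\end{equation}
Since $W_p$ is anisotropic, $w\varphi_n$ and $w\varphi_0$ agree wherever $Q\in p^{-1}\Z_p$. The same holds for $\varphi'_n$ and $\varphi'_0$. Each pair thus has the same average over the lower unipotent subgroup of $\Gamma_0(p)$. So $\Xi_n=\Xi_0$ on forms of level $\Gamma_0(p)$.

For such a form $\phi$, put $\phi_1(\tau)=\phi(\tau/p)$, so that $\|w\phi_1\|=p^{-1}\|w\phi\|$. The trace $pU\phi+w\phi_1$ of $\phi_1$ has level prime to $p$, hence is fixed by $w$. This gives $\|wU\phi\|\le\max(\|w\phi\|,p\|\phi\|)$, so the norms $\|wU^n\phi\|$ are bounded. If $e\phi=0$, then \eqref{cont} and \eqref{Un} yield
\[
\Xi_0(\phi,\varphi)=\lim_n\Xi_0(U^{n!}\phi,\varphi)=0.
\]

\smallskip\noindent\emph{Step 4: conclusion.}
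The spherical Hecke algebra acts on $\varphi$ through the group algebra of $T(\A_f^p)$. So $\Xi_0(\cdot,\varphi)$ is an eigenfunctional with the eigenvalues of $g$. By Step 3 it factors through $e$, hence through $e_\chi$. By \eqref{Un} and Step 3, $\Xi_n(\phi,\varphi)=\Xi_n(e_\chi\phi,\varphi)=\Xi_0(e_\chi\phi,\varphi)$. Finally $\mu$ vanishes on the cusp form $e_\chi\phi$.
\end{proof}

\begin{corollary}\label{cor:one}
Let $\nu$ be a character of $\Gamma_p$ of conductor $p^n$, $n\ge2$. Let $\vartheta_\nu=\theta(\varphi_+\otimes\nu1_{\cO^\times})$ be a theta series of a positive definite $K$-line which is unimodular at $p$. For $F\in M_0$ of level $\Gamma_0(p^2)$ and $\varphi\in\cS_\chi$,
\[
\rho\Bigl(\int F\vartheta_\nu\,\theta(\varphi\otimes\varphi_n)\Bigr)=\ell(u)\cdot\frac{\int e_\chi(F\vartheta_\nu)\,\theta(\varphi\otimes\varphi_0)}{\log|u|}.
\]
\end{corollary}

The quotient on the right is the $\Qb_p$-linear extension of a $\Qb$-valued functional on cusp forms.

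\begin{proof}
The form $F\vartheta_\nu$ has level $\Gamma_0(p^{2n})$, so we need only show that the term $\mu$ in Theorem \ref{thm:one} vanishes. This term depends only on the $\Gamma_0(p^2)$-average of $\nu1_{\cO^\times}\otimes\varphi'_n$. By \eqref{gauss}, the Fourier transform of this function is supported on elements $x+yj'$ with $\ord_px=-n$. As $B'_p$ is a division algebra, their norms have valuation at most $-2n<-2$. So the average over the lower unipotent subgroup of $\Gamma_0(p^2)$ is zero.
\end{proof}

\section{A special value formula at ramified characters}\label{sec:twist}

\subsection{Lifts to a product of Shimura curves}
The local root numbers at primes other than $p$ prescribe, by the theorem of Tunnell and Saito \cite[Theorem 1.3]{YZZ}, a quaternion algebra over $\A_f^p$ containing $K$. It is the same for $\psi_1$ and $\psi_2$. At $p$ and at $\infty$ the theorem prescribes division algebras. By Assumption \ref{ass}(ii), our algebra therefore comes from an indefinite algebra $B/\Q$ split at $p$.

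Write $B=K\oplus W$ with $W=Kj$ as before. Identify $B_p=\End_{\Q_p}(K_p)$ with $M_2(\Q_p)$ by the basis $(1,\delta)$, so that $M_2(\Z_p)=\cO\oplus\cO j$. Let $X$ be the compact Shimura curve of $B^\times$, of level $\Gamma_0(p^2)$ at $p$ and sufficiently small tame level. Let $z$ be the fixed point of $K^\times$.

We apply Theorem \ref{thm:bor} to $(B,\nrd)$. We also need the additive lift. Let $\theta_2$ be the series obtained from $\theta((z_1,z_2),\varphi)$ by inserting the factor
\[
\Bigl(\frac{\im\tau\cdot\overline{P_\xi}}{\im z_1\im z_2}\Bigr)^2,\qquad P_\xi=z_1(\xi_{21}z_2+\xi_{22})-\xi_{11}z_2-\xi_{12}.
\]
For $\phi\in M_2$ put $\Theta(\phi,\varphi)=-\pi^2\bigl(\int\phi\,\theta_2\bigr)dz_1dz_2$. On cusp forms this is Shimizu's lift. Termwise differentiation gives
\[
\partial_{z_1}\partial_{z_2}\theta=\tfrac{\pi i}{2}(\im\tau)^2\,\partial_\tau\bigl((\im\tau)^{-2}\theta_2\bigr).
\]
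By Stokes' theorem,
\begin{equation}\label{ddlog}
\Theta(dF,\varphi)=d_1d_2\log\Psi\qquad(F\in M_0).
\end{equation}

From now on modular forms are adelic forms on $\GL_2$, and lifts are extended to similitudes as in \cite{HK}. Thus the value at $([z_1,b_1],[z_2,b_2])$ is computed from $\varphi(b_1^{-1}\xi b_2)$ and the component of the input indexed by $\nrd(b_1/b_2)$, with the usual normalising power of the idele norm. The surface $X\times X$ is a disjoint union of Hecke translates of Shimura varieties for $\GSpin(B)$. So $\Theta$ and $\Psi$ are defined on all of it, and $\Psi$ is defined over $\Q$.

Put $\beta_n=\diag(p^n,1)$ and
\[
\Omega=\begin{pmatrix}\Z_p&p^{-2}\Z_p\\ \Z_p^\times&\Z_p\end{pmatrix},\qquad\varphi^\circ=w^{-1}1_\Omega.
\]
The set $\Omega$ is stable under $\Gamma_0(p^2)$ on both sides. After Fourier transform in $\xi_{12}$, with dual variable $k$, the group $\SL_2(\Q_p)$ acts linearly on $(\xi_{21},k)$, and $\varphi^\circ$ becomes
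\begin{equation}\label{partial}
p^2\,1_{\Z_p}(\xi_{11})1_{\Z_p}(\xi_{22})1_{p^2\Z_p}(\xi_{21})1_{\Z_p^\times}(k).
\end{equation}
In particular $\varphi^\circ$ is fixed by $\Gamma_0(p^2)$ in the Weil representation.

\begin{lemma}\label{lem:schwartz}
Let $\nu$ have conductor $p^n$, $n\geq2$. The average of $\nu1_{\cO^\times}\otimes\varphi_n$ over the lower unipotent subgroup of $\Gamma_0(p^2)$ is
\[
p^{-n}\sum_{t_1,t_2\in G_n}\nu(t_1/t_2)\cdot(t_1\beta_n,t_2\beta_n)\varphi^\circ,
\]
where each $t_i\beta_n$ is multiplied on the right by a diagonal unit matrix so as to have determinant $p^n$.
\end{lemma}

\begin{proof}
Apply $w$. By \eqref{gauss} we obtain $p^{-n}\nu(x)$ on the set of $\xi=x+yj$ with $x\in p^{-n}\cO^\times$ and $y\in p^{-n}\cO$. Averaging imposes $\det\xi\in p^{-2}\Z_p$. Under this condition, the support consists of the $\xi$ for which $p^n\xi$ is a primitive integral matrix.

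Such a matrix has rank one modulo $p^n$, so its image and kernel are lines in $\cO/p^n$. The group $G_n$ permutes the lines simply transitively. The part of the support where both lines are spanned by $\delta$ is $\beta_n\Omega\beta_n^{-1}$, and there $\nu(x)=\nu(\delta)=1$. On its translate by $(t_1,t_2)$ we have $\nu(x)=\nu(t_1/t_2)$.
\end{proof}

\subsection{Continuity of the additive lift}
Let $Z_r\subset X$ be the region where the Hasse invariant has valuation at most $r$ and the level structure at $p$ is the canonical subgroup. For small $r>0$, the set $Z_r\smallsetminus Z_0$ is a disjoint union of annuli $p^{-r}\le|\mathsf t|<1$. We measure $2$-forms on $Z_0^2$ by the integral model, and on products of annuli against $d\mathsf t_1d\mathsf t_2/\mathsf t_1\mathsf t_2$.

Call a form \emph{admissible} if it has level $\Gamma_0(p^2)$ and poles only above the cusp $0$ of $X_0(p)$. Fix $\Phi\in\cS(B^p)$ whose $\G^p$-translates vanish at $0$, and write $\Theta(\phi)=\Theta(\phi,\Phi\otimes\varphi^\circ)$.

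\begin{lemma}\label{lem:avoid}
There is $r>0$, depending only on $p$, such that the special divisors attached to admissible forms and to $\varphi^\circ$ do not meet $Z_r^2$.
\end{lemma}

\begin{proof}
Only the $\kappa$ with $\kappa_p\notin\Gamma_0(p)$ contribute to the principal part, and for them $\kappa_p\varphi^\circ$ is supported on $\Omega$. At a point of the divisor there is thus an isogeny, between the two $p$-divisible groups of height two, with matrix $p^2\xi$ for some $\xi\in\Omega$. In $Z_r^2$ the canonical subgroups of order $p^3$ are generated by vectors $p^{-3}(1,p^2*)$. The matrix $p^2\xi$ sends such a vector to $p^{-1}(*,\text{unit})$, which is not in the canonical subgroup.

On the other hand, for small $r$ the canonical subgroup consists of the $p^3$-torsion points of the formal group whose valuation exceeds a fixed bound. Homomorphisms do not decrease valuations, so this is a contradiction.
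\end{proof}

\begin{proposition}\label{prop:ord}
Let $\phi=\phi_0+dF$, with $\phi_0$ a cusp form of weight $2$ and level $\Gamma_0(p^2)$, and $F$ admissible. Then $\Theta(\phi)$ is defined over $\Qb$, and its norm on $Z_0^2$ is at most $C\|\phi\|$. The constant $C$ depends only on $\Phi$ and the tame level.
\end{proposition}

\begin{proof}
It suffices to work on the Shimura variety of $\GSpin(B)$. The lift depends only on the $\cK^p$-invariant vector-valued form $\vec\phi=\int_{\cK^p}\kappa\phi\otimes\kappa\Phi\,d\kappa$. Its components are admissible and vanish at $\infty$.

Suppose first that $B=M_2(\Q)$, and let $\vec\phi$ be any invariant form with these two properties. By \cite[Theorem 14.3]{Bo1}, its lift is a meromorphic modular form with poles on the special divisors. Up to a fixed rational factor, its Fourier coefficients are finite sums of terms
\begin{equation}\label{four}
k\int_{\A_f}c_{mm'}\begin{pmatrix}m&b\\0&-m'\end{pmatrix}\mathbf e(kb)\,db\qquad(k\in\Q_{>0}).
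\end{equation}
This term occurs in the exponent $(km,km')$, up to the order of the variables. The $c_m$ are the coefficients of the $\SL_2(\Z_p)$-average of $\vec\phi\otimes\varphi^\circ$.

By \eqref{partial}, only $\kappa_p\in\Gamma_0(p^2)$ and $k\in\Z_p^\times$ contribute. So the expansion involves only the expansion of $\vec\phi$ at $\infty$. It is a power series with algebraic coefficients bounded by $C\|\vec\phi\|$, where $C$ is \emph{independent of the tame level}. The same holds for all tame translates. The $q$-expansion principle and Lemma \ref{lem:avoid} give the result, with this uniform constant.

For general $B$, choose an imaginary quadratic field $K_1\subset B$ in which $p$ splits, and write $B=K_1\oplus W_1$. The space $V^\sharp=(-W_1)\oplus W_1$ is isometric to $M_2(\Q)$. The oriented plane $W_1$ defines an ordinary CM point for both $B$ and $V^\sharp$.

At such a point, the homomorphisms from the \'etale part of the second Tate module to the connected part of the first span an isotropic line of $W_{1,p}$. By the theory of complex multiplication, this line depends only on the orientation and on $\iota_p$. Fix an isometry from the antidiagonal plane of $M_2(\Q_p)$ to $W_{1,p}$ taking the $\xi_{12}$-axis to it. By Witt's theorem it extends to level structures at $p$ for both spaces. The resulting points $P$ and $P^\sharp$ lie in the respective regions $Z_0^2$. In both cases $\varphi^\circ$ becomes the product of one and the same function on $W_{1,p}$ with the characteristic function of a self-dual lattice in the complement.

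Let $\theta_+$ and $\theta_+^\sharp$ be the vector-valued theta series of the two complements. By Lemma \ref{lem:unit} and averaging, there is a $\cK^p$-invariant form $\vec e$ of weight $-1$, with admissible components, whose contraction with $\theta^\sharp_+$ is $1$. Put
\[
\vec\phi^{\,\sharp}=\vec e\otimes\langle\vec\phi,\theta_+\rangle,\qquad\text{so that}\quad\|\vec\phi^{\,\sharp}\|\le\|\vec e\,\|\,\|\vec\phi\|.
\]
The regularised integrals defining $\Theta(\vec\phi)(P)$ and $\Theta(\vec\phi^{\,\sharp})(P^\sharp)$ agree up to a fixed algebraic factor. CM periods on Shimura curves and on modular curves agree modulo $\Qb^\times$ \cite{Sh}. By the split case, $\Theta(\vec\phi)(P)$ is algebraic and bounded by $C\|\vec\phi\|$, uniformly in the tame level.

Apply this to the translates of $\vec\phi$ by $\GSpin(B)(\A^p_f)$, which all have the same norm. We obtain algebraicity and the bound on the whole prime-to-$p$ Hecke orbit of $P$. The orbit of an ordinary point is infinite on each component of the reduction of a Shimura curve. So the orbit of $P$ is Zariski dense in the reduction of our components of $Z_0^2$, and both claims follow.
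\end{proof}

\begin{proposition}\label{prop:limit}
Let $\breve f\in\pi_f$ and $F^\flat=d^{-1}\breve f^{[p]}$. There are admissible $F_i$, of fixed tame level and with coefficients in $\Qb_p$, such that $\|F_i-F^\flat\|\to0$. For all small $r'>0$, the forms $\Theta(dF_i)$ converge to $\Theta(\breve f^{[p]})$ uniformly on the regions $|\mathsf t_1|=|\mathsf t_2|=p^{-r'}$.
\end{proposition}

\begin{proof}
The modular unit $\eta=\Delta(p\tau)/\Delta(\tau)$ has poles only above the cusp $0$, and $\|w\eta\|=p^{12}$. The locus $|\eta|\le1$ is the ordinary region containing $\infty$. By Coleman's theory $F^\flat$ is overconvergent, so it is analytic on $|\eta|\le R$ for some $R>1$. The functions of level $\Gamma_0(p)$ and given tame level with poles only above $0$ form a finite free $\Qb[\eta]$-module. Expand $F^\flat$ in a basis and truncate in degree $i$. This gives
\[
\|F^\flat-F_i\|=O(R^{-i}),\qquad\|wF_i\|=O(p^{12i}).
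\]
Put $\omega_i=\Theta(\breve f^{[p]}-dF_i)$. By Proposition \ref{prop:ord}, its norm on $Z_0^2$ is $O(R^{-i})$.

We claim that its norm on $|\mathsf t_1|=|\mathsf t_2|=p^{-r}$ is $O(p^{12i})$. Modulo fibres, the divisor of the product attached to $F_i$ is a combination of correspondences avoiding $Z_r^2$, with multiplicities $O(p^{12i})$. It acts as zero on the Jacobian. The integral combinations acting as zero form a saturated subgroup. By \eqref{ddlog}, it is therefore enough to bound $d_1d_2\log\Psi$ by $1$ when $\Psi$ is a rational function whose divisor on $Z_r^2$ consists of fibres.

On a product of open discs in $Z_r^2$, such a $\Psi$ is a product of functions of one variable and a unit $1+\Psi_0$ with $|\Psi_0|<1$. So $d_1d_2\log\Psi$ is integral in normalised coordinates on the discs. Each circle $|\mathsf t|=p^{-r}$ is covered by open discs of radius $p^{-r}$, and the claim follows.

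The Gauss norm of $\omega_i$ at radius $p^{-r'}$ is log-convex in $r'$. Its limit as $r'\to0$ is at most the norm on $Z_0^2$. It is therefore
\[
O\bigl(R^{-i(1-r'/r)}p^{12ir'/r}\bigr),
\]
which tends to $0$ when $r'$ is small.
\end{proof}

\subsection{The twisted iterated integral}
Let $\Phi=\varphi_+\otimes\varphi_-$ with $\varphi_+\in\cS(K^p)$ and $\varphi_-\in(1-t_0)\cS(W^p)$. From now on $\nu$ is a finite order character of the anticyclotomic $\Z_p$-extension of $K$, whose Galois group contains $\Gamma_p$ with finite index. Consider the following theta lifts to $\GL_2$:
\begin{itemize}
\item $\breve h$, the lift of $\psi_h$ by $\varphi_+\otimes1_\cO$;
\item $\breve h_\nu$, the lift of $\psi_h\nu$ by $\varphi_+\otimes\nu1_{\cO^\times}$;
\item $\mathbf g_n$, the lift of $\psi_g$ by $\varphi_-\otimes\varphi_n$.
\end{itemize}
They are supported on the components indexed by norms from $\A_K^\times$, and $\int$ now includes the average over these components. By Proposition \ref{prop:alg}, $\breve g(\phi)=(\log|u|)^{-1}\int\phi\,\mathbf g_0$ is a $\Qb$-valued functional on cusp forms. It factors through the $g^*$-isotypic part, and its restriction to the translates of $g^*_\alpha$ lies in $\pi_g\otimes\Qb$. Put
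\[
J(\nu)=\breve g\bigl(e_\chi(F^\flat\breve h_\nu)\bigr).
\]

\begin{lemma}\label{lem:J}
$J$ is an Iwasawa function, and $J(1)=2I_p(\breve f,\breve g,\breve h)$.
\end{lemma}

\begin{proof}
The coefficients of $\breve h_\nu$ are finite sums of values of $\nu$, with bounded weights independent of $\nu$. So $\breve h_\nu$ is the integral of $\nu$ against a bounded measure with values in $\widehat M_1$, of fixed tame level. This gives the first claim.

At $\nu=1$ we get $\breve h^{[p]}$, and $U$ kills $F^\flat(\breve h-\breve h^{[p]})$. So $J(1)$ is the sum of the iterated integrals for $g^*_\alpha$ and $g^*_\beta$. Multiplication by the quadratic character of $K$, composed with the determinant, fixes $\breve h$ and $\mathbf g_0$. It anticommutes with $U$, because $p$ is inert. Hence the two summands are equal.
\end{proof}

Let $\Sigma\subset(\A_{K,f}^p)^\times$ represent $\A_{K,f}^\times/K^\times K_p^\times$ modulo a small compact open subgroup. For $\nu$ of conductor $p^n$, put $\nu_1=\nu$, $\nu_2=\nu^{-1}$ and
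\[
D_i=\frac1{|\Sigma|}\sum_{s\in\Sigma}\sum_{t\in G_n}\psi_i\nu_i(st)\,[z,st\beta_n].
\]
These points are quasi-canonical lifts of level $n$ equipped with their canonical subgroup. They lie on the circles $\ord_p\mathsf t=1/|G_n|$ \cite{Gr}. For $n\ge2$, the points indexed by a coset of $\ker(G_n\to G_{n-1})$ are conjugate under wild inertia, so they lie in one residue disc of the circle. Thus $D_i$ and $\Fr D_i$ are sums of degree zero divisors supported in discs. We integrate $2$-forms over their products by means of power series.

\begin{theorem}\label{thm:twist}
For every $\nu$ of sufficiently large conductor $p^n$,
\[
\ell(u)\,J(\nu)=-2p^{-n}\Bigl(\iint_{D_1\times D_2}-\iint_{\Fr D_1\times\Fr D_2}\Bigr)\Theta(\breve f^{[p]}).
\]
\end{theorem}

\begin{proof}
Let $F$ be admissible, and let $\Psi$ be its product for $\Phi\otimes\varphi^\circ$. A pair of ideles $(t_1,t_2)$ acts on $K\oplus W$ by $(t_1/t_2,t_1/\bar t_2)$. By Hilbert's Theorem 90, every pair of ideles of equal norm arises in this way. Moreover
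\[
\psi_h\nu(t_1/t_2)\,\psi_g(t_1/\bar t_2)=\psi_1\nu_1(t_1)\,\psi_2\nu_2(t_2).
\]
Average the lift of $F$ for the function $\Phi\otimes\nu1_{\cO^\times}\otimes\varphi_n$ over the points $([z,t_1],[z,t_2])$ against this character. The theta kernel factors at these points, so the average is $\int F\breve h_\nu\mathbf g_n$. By Lemma \ref{lem:schwartz} and Theorem \ref{thm:bor},
\[
\int F\breve h_\nu\mathbf g_n=-2p^{-n}\log|\Psi(D_1\times D_2)|.
\]
The group $G_K$ acts on $D_1\times D_2$ by $\psi_0^{-1}$, so $\Psi(D_1\times D_2)\in\cE$. Apply $\rho$, and use Corollary \ref{cor:one} on each component. With \eqref{ddlog}, and the fact that $\Psi$ is defined over $\Q$, we obtain
\[
\ell(u)\,\breve g\bigl(e_\chi(F\breve h_\nu)\bigr)=-2p^{-n}\ell\bigl(\Psi(D_1\times D_2)\bigr)
=-2p^{-n}\Bigl(\iint_{D_1\times D_2}-\iint_{\Fr D_1\times\Fr D_2}\Bigr)\Theta(dF).
\]
The outer terms are linear in $F$. Take $F=F_i$ and pass to the limit by Proposition \ref{prop:limit}.
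\end{proof}

\section{The iterated integral in terms of Kolyvagin classes}\label{sec:final}

\subsection{Heegner points}\label{sec:heegner}
Let $\pi_B$ be the direct limit, over all tame levels, of $\operatorname{Hom}(\operatorname{Jac}X',E)\otimes L$, where $X'$ has level $\Gamma_0(p)$ at $p$. As in \cite{YZZ}, we evaluate its elements on points by subtracting the Hodge class. By the choice of $B$, the functionals on $\pi_B$ transforming by $\psi_i^{-1}$ under $(\A^p_{K,f})^\times$ form a line. Fix a generator $l_i$ and a vector $\ff_i\in\pi_B$ with $l_i(\ff_i)=1$.

For $\ff\in\pi_B$ and $s\in(\A_{K,f}^p)^\times$, put
\[
x_m(\ff,s)=a^{m+1}\sum_{t\in G_{m+1}[p+1]}\ff([z,st\beta_{m+1}])\in E(K_{p,m})\otimes L.
\]
These points have bounded denominators. They are norm-compatible because $U_p$ acts by $a$, and $x_0=0$ because $f$ is new at $p$; these are the relations of \cite{BD96}. We obtain a system $x(\ff,s)$ of trace zero. Define
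\[
\Pi_i(\ff)=\frac1{|\Sigma|}\sum_{s\in\Sigma}\psi_i(s)\Pi(x(\ff,s)),\qquad
Q_i(\ff)=\frac1{|\Sigma|}\sum_{s\in\Sigma}\psi_i(s)Q(x(\ff,s)),
\]
and put $\Pi_i=\Pi_i(\ff_i)$ and $Q_i=Q_i(\ff_i)$.

The points $x_m$ are global, and the construction of \S\ref{sec:deriv} applies equally to the ring class tower over $H$, for $H$ large enough. The corresponding average is the Kolyvagin class $\KK_i$, and $Q_i$ has Kummer image $(1+a\Fr)\operatorname{res}_p\KK_i$. In the setting of \cite{GR}, the standard parametrisations are test vectors by a theorem of Gross and Prasad, so $\KK_i$ may be taken to be the $\psi_i$-component of the class of \cite[\S6]{BD97}.

Since $\Pi$ and $Q$ are $\Gamma_p$-invariant, the averages are independent of $\Sigma$ and transform by $\psi_i^{-1}$. Hence
\begin{equation}\label{mult}
\Pi_i(\ff)=l_i(\ff)\Pi_i,\qquad Q_i(\ff)=l_i(\ff)Q_i.
\end{equation}

The next lemma is the theorem of \cite{BD97}. We recall the argument in the generality we need.

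\begin{lemma}\label{lem:Pi}
$\Pi_i\in L$, and $\Pi_i\ne0$ if and only if $L(E/K,\psi_i,1)\neq0$.
\end{lemma}

\begin{proof}
A morphism $\ff\colon X'\to E$ lifts on each supersingular annulus to a map to the multiplicative group. Let $\mathrm r_\ff$ be its winding number, an integer-valued function on the supersingular points. As $f$ is new at $p$, the map $\ff\mapsto\mathrm r_\ff$ is injective. It identifies $\pi_B$ with the transfer of $f$ to the definite quaternion algebra obtained from $B$ by ramifying $p$.

For odd $m$, the $p+1$ points defining $x_m$ lie on the annulus of the reduction of $[z,s]$, up to the centre. Their parameters have valuation $1/((p+1)p^m)$. So the normalised valuation of $x_m$ in $K_{p,m}$ is congruent to $\mathrm r_\ff([z,s])$ modulo $p^m$. Therefore
\[
\ord_p(q_E)\,\Pi(x(\ff,s))=\mathrm r_\ff([z,s]).
\]
Thus $\ord_p(q_E)\Pi_i$ is the toric period of a test vector on the definite algebra. By Waldspurger's formula \cite[Theorem 1.4]{YZZ}, it vanishes exactly when the central value does.
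\end{proof}

\subsection{Proof of Theorem A}
Shimizu's lift is a product of surjective local maps \cite[\S2.2]{YZZ}. Our local data at $p$ and $\infty$ do not depend on $B$, so their images can be read off when $B=M_2(\Q)$. In that case \eqref{four} shows that $\Theta(\breve f^{[p]})$ is non-zero for suitable $\Phi$, and is $p$-depleted in both variables. The depleted vectors of level $\Gamma_0(p^2)$ in the local representation of $f$ form a line. So there is a surjective equivariant map
\[
\mathrm{Sh}\colon\pi_f\otimes\cS(B^p)\longrightarrow\pi_B\otimes\pi_B\otimes\Qb
\]
such that, if $\mathrm{Sh}(\breve f\otimes\Phi)=\sum\ff'\otimes\ff''$, then
\[
\Theta(\breve f^{[p]})=\sum(\ff'^*\omega_E)^{[p]}\otimes(\ff''^*\omega_E)^{[p]}.
\]
Depletion subtracts a pullback by the degeneracy map taking $[z,st\beta_n]$ to $[z,st\beta_{n-1}]$. This map kills $D_i$ and $\Fr D_i$, as $\nu$ is primitive. So we may ignore the depletion in Theorem \ref{thm:twist}.

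The integral of $\ff^*\omega_E$ over $D_i$ is $a^n\varpi_E$ times the average of $\psi_i\nu_i(s)\Log_{\nu_i}x(\ff,s)$. Over $\Fr D_i$, we replace $\Log$ by $\Log'$ and $\varpi_E$ by $\Fr\varpi_E=a\varpi_E$. Theorem \ref{thm:twist} becomes
\[
\ell(u)J(\nu)=-\frac{2\varpi_E^2}{|\Sigma|^2}\sum_{\ff'\otimes\ff''}\ \sum_{s,s'\in\Sigma}\psi_1(s)\psi_2(s')\nu(s/s')\,\Delta_\nu\bigl(x(\ff',s),\Fr x(\ff'',s')\bigr).
\]
By Lemma \ref{lem:J} and Proposition \ref{prop:value}, both sides are Iwasawa functions. They agree at infinitely many characters, hence at $\nu=1$. Using \eqref{mult}, we obtain
\begin{equation}\label{final}
I_p(\breve f,\breve g,\breve h)=c(\breve f\otimes\Phi)\cdot\mathcal R,
\end{equation}
where
\[
c=\tfrac12c_p\ord_p(q_E)\,(l_1\otimes l_2)\circ\mathrm{Sh},\qquad
\mathcal R=\frac{\varpi_E\,\ell(\gamma)}{\ell(u)}\bigl(\Pi_2\log_EQ_1+\Pi_1\log_EQ_2\bigr).
\]
The operator $1-t_0$ multiplies both sides of \eqref{final} by $1-\chi(t_0)^{-1}\neq0$. So the identity holds for all $\varphi_-$.

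We next pass to arbitrary test vectors. Let $G^+\subset\GL_2(\A^p_f)$ be the subgroup of elements whose determinant is a norm from $K$. Over $\Qb$, the vectors $\breve g$ and $\breve h$ of \S\ref{sec:twist} span irreducible $G^+$-modules $\pi_g^+$ and $\pi_h^+$. These are the coinvariants of the binary Weil representations for the relevant characters of $T$, and $\pi_g,\pi_h$ are compactly induced from them.

The functional $c$ is non-zero, since $\mathrm{Sh}$ is surjective. By the equivariance of $\mathrm{Sh}$, $l_1$ and $l_2$, it factors through a $G^+$-invariant form on $\pi_f\otimes\pi_g^+\otimes\pi_h^+$. Extend it by invariance to the translates of this subspace, and by zero to the other summands. We obtain a non-zero invariant form $c\colon\pi_f\otimes\pi_g\otimes\pi_h\to\Qb$. Invariant trilinear forms are unique up to scalars \cite{Pr}, and $I_p$ is one of them. So \eqref{final} gives $I_p=c\cdot\mathcal R$ on all test vectors.

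It remains to descend $c$ to $L$. If $\mathcal R=0$, compose $c$ with a suitable $L$-linear map $\Qb\to L$. Suppose that $\mathcal R\ne0$. The form $c$ was defined by complex theta lifts and rational constants, so it does not depend on $\iota_p$, which was arbitrary. Replace $\iota_p$ by $\iota_p\circ\sigma$ with $\sigma\in G_L$. This leaves $I_p$ unchanged on $L$-rational test vectors.

In $\mathcal R$, the effect is to conjugate the Heegner points and $u$. An element $\sigma'\in G_K$ multiplies the numerator by $\psi_1\psi_2(\sigma')^{-1}$ and the denominator by $\psi_0(\sigma')^{-1}$. By \eqref{frob}, $\Fr$ multiplies both by $-1$. So $\mathcal R$ is also unchanged, and $c$ takes values in $L$.

This proves Theorem A. Corollary B follows from it and Lemma \ref{lem:Pi}. \qed

\begin{thebibliography}{GGMR}
\bibitem[BeDi]{BeDi} J. Bella\"iche, M. Dimitrov, \emph{On the eigencurve at classical weight 1 points}, Duke Math. J. 165 (2016).
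\bibitem[BD96]{BD96} M. Bertolini, H. Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. 126 (1996).
\bibitem[BD97]{BD97} M. Bertolini, H. Darmon, \emph{A rigid analytic Gross--Zagier formula and arithmetic applications}, Ann. of Math. 146 (1997).
\bibitem[Bo98]{Bo1} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).
\bibitem[Bo99]{Bo2} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).
\bibitem[BKNO]{BKNO} A. Burungale, S. Kobayashi, K. Nakamura, K. Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.
\bibitem[CH]{CH} F. Castella, M.-L. Hsieh, \emph{On the nonvanishing of generalised Kato classes for elliptic curves of rank 2}, Forum Math. Sigma 10 (2022).
\bibitem[CG]{CG} R. Coleman, B. Gross, \emph{$p$-adic heights on curves}, Adv. Stud. Pure Math. 17 (1989).
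\bibitem[DF]{DF} H. Darmon, M. Fornea, \emph{Mock plectic points}, arXiv:2310.16758.
\bibitem[DHRV]{DHRV} H. Darmon, M. Harris, V. Rotger, A. Venkatesh, \emph{The derived Hecke algebra for dihedral weight one forms}, Michigan Math. J. 72 (2022).
\bibitem[DLR]{DLR} H. Darmon, A. Lauder, V. Rotger, \emph{Stark points and $p$-adic iterated integrals attached to modular forms of weight one}, Forum Math. Pi 3 (2015).
\bibitem[DR]{DR} H. Darmon, V. Rotger, \emph{Elliptic curves of rank two and generalised Kato classes}, Res. Math. Sci. 3 (2016).
\bibitem[DL]{DL} W. Duke, Y. Li, \emph{Harmonic Maass forms of weight 1}, Duke Math. J. 164 (2015).
\bibitem[Eh]{Eh} S. Ehlen, \emph{CM values of regularized theta lifts and harmonic weak Maa\ss\ forms of weight one}, Duke Math. J. 166 (2017).
\bibitem[FG]{FG} M. Fornea, L. Gehrmann, \emph{Iwasawa theory and mock plectic points}, arXiv:2311.03100.
\bibitem[GGMR]{GGMR} F. Gatti, X. Guitart, M. Masdeu, V. Rotger, \emph{Special values of triple-product $p$-adic $L$-functions and non-crystalline diagonal classes}, J. Th\'eor. Nombres Bordeaux 33 (2021).
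\bibitem[GR]{GR} F. Gatti, V. Rotger, \emph{Kolyvagin classes versus non-cristalline diagonal classes}, arXiv:2103.11492.
\bibitem[Gr]{Gr} B. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986).
\bibitem[GH]{GH} B. Gross, M. Hopkins, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. 158 (1994).
\bibitem[GKO]{GKO} P. Guerzhoy, Z. Kent, K. Ono, \emph{$p$-adic coupling of mock modular forms and shadows}, Proc. Natl. Acad. Sci. USA 107 (2010).
\bibitem[HK]{HK} M. Harris, S. Kudla, \emph{The central critical value of a triple product $L$-function}, Ann. of Math. 133 (1991).
\bibitem[HM]{HM} B. Howard, K. Madapusi Pera, \emph{Arithmetic of Borcherds products}, Ast\'erisque 421 (2020).
\bibitem[Ma]{Ma} L. Marannino, \emph{Generalized triple product $p$-adic $L$-functions and rational points on elliptic curves}, arXiv:2312.06565.
\bibitem[Na]{Na} K. Nakamura, \emph{Local $\varepsilon$-isomorphisms for rank two $p$-adic representations of $\Gal(\Qb_p/\Q_p)$ and a functional equation of Kato's Euler system}, Camb. J. Math. 5 (2017).
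\bibitem[PR]{PR} B. Perrin-Riou, \emph{Points de Heegner et d\'eriv\'ees de fonctions $L$ $p$-adiques}, Invent. Math. 89 (1987).
\bibitem[Pr]{Pr} D. Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\varepsilon$-factors}, Compositio Math. 75 (1990).
\bibitem[Pra]{Pra} K. Prasanna, \emph{Integrality of a ratio of Petersson norms and level-lowering congruences}, Ann. of Math. 163 (2006).
\bibitem[RJ]{RJ} J. Rodrigues Jacinto, \emph{La conjecture $\varepsilon$ locale de Kato en dimension 2}, Math. Ann. 372 (2018).
\bibitem[Sh]{Sh} G. Shimura, \emph{Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan 31 (1979).
\bibitem[St]{St} H. Stark, \emph{$L$-functions at $s=1$. II}, Adv. Math. 17 (1975).
\bibitem[Vi]{Vi} M. Viazovska, \emph{Petersson inner products of weight one modular forms}, arXiv:1211.4715.
\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang, W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. 184, 2013.
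\end{thebibliography}

\end{document}
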